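\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Cayley--Hamilton identity and Mickelsson algebras
for orthosymplectic quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Ashton--Mudrov formulas for the generators of
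the Mickelsson algebra $Z_q(\g,\g')$, where $\g'\subset\g$ are orthogonal or
symplectic Lie algebras of consecutive ranks. A diagonal rescaling makes the
triangular part of the R-matrix commute with the positive Chevalley
generators on a suitable weight space. The lowering and the raising
operators are both obtained from interpolation polynomials in this
triangular matrix.
\end{abstract}

\section{Introduction}
Lowering and raising operators for classical Lie algebras go back to Nagel
and Moshinsky \cite{NM}. Mickelsson \cite{Mick} organized such operators
into the step algebra of a pair $\g'\subset\g$, which acts on the
$\g'$-singular vectors of every $\g$-module. Zhelobenko \cite{Zh} described
these algebras by means of extremal projectors, and Kek\"al\"ainen
\cite{Kek} treated the quantum groups of types $A$, $B$ and $D$.

For orthogonal and symplectic quantum groups, Ashton and Mudrov \cite{AM}
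wrote the generators as sums, over increasing sequences of indices, of
products of R-matrix entries with rational Cartan coefficients. Their proof
lifts these sums to auxiliary free modules, splits the action of a Chevalley
generator into local operators, and groups the summands into chains that
cancel. The lowering and the raising operators require different chains. The
later generalizations \cite{M,MS1,MS2} keep this calculus. Mudrov \cite{M}
observed that the sums solve a version of the ABRR equation \cite{ABRR}, and
this offers a second approach. There one first obtains singular vectors from
generic Verma modules or from the extremal projector, and then derives the
equation from the Casimir element; see \cite[Appendix B]{ES} and, for Lie
algebras, \cite{Kh,H}.

The proof given here uses neither chains nor any prior existence theorem for
singular vectors. We multiply the rows of the triangular part of the
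R-matrix by suitable Cartan elements and obtain a matrix $Q$ with scalar
diagonal. On the relevant weight space, $Q$ commutes with the action of every
positive Chevalley generator (Proposition \ref{commute}), and hence so does
every polynomial in $Q$. The Cayley--Hamilton identity for triangular
matrices then gives both results of \cite{AM}, which are Propositions
\ref{negative} and \ref{positive} below. The only fact used about the
R-matrix, apart from its triangular form, is its intertwining property.

Several ingredients are borrowed. Interpolation polynomials in a matrix of
generators are the standard tool of the Green--Gould method of
characteristic identities, where they are applied to a full invariant
matrix; see \cite[Section 2]{Mol} and, for quantum groups, \cite{GI}. The
computation in Proposition \ref{commute} is of the same kind as the one
behind the quantum Casimir operator \cite[Section 6.1]{L}. Our eigenvector
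equations are the ABRR-type recursions of \cite{M,MS2}, and invariant columns
like the column $\psi$ of Section \ref{sec:raising} appear in
\cite{MS1,MS2}. Our contribution is to apply the interpolation polynomials
to the triangular matrix $Q$, so that singularity is proved without
expanding any sum.

For the fact that these operators generate the step algebra, \cite{AM}
refers to the theory of extremal projectors. We prove it in Section
\ref{sec:gen}, on which the preceding sections do not depend. The assertion
in \cite{AM} that the last raising operator is superfluous for orthogonal
$\g$ needs a small correction, explained in Remark \ref{so3}.

\subsection{Quantized universal enveloping algebra}
We follow the conventions of \cite{AM}. Let $\g$ be $\so(N)$ or $\spl(N)$,
simple of rank $n$. We assume $N\geqslant3$, since there is nothing to prove
for $\spl(2)$. Let $\ve_1,\dots,\ve_n$ be the standard orthonormal basis of
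$\h^*$. Put $\ve_{N+1-i}=-\ve_i$, so that $\ve_{n+1}=0$ if $N$ is odd. The set
$\Pi$ of simple roots consists of $\al_i=\ve_i-\ve_{i+1}$, $i<n$, and of
$\al_n=\ve_n$, $2\ve_n$ or $\ve_{n-1}+\ve_n$ in types $B$, $C$, $D$
respectively. We write $\rho$ for the half-sum of the positive roots and
$h_\mu\in\h$ for the element dual to $\mu\in\h^*$.

Let $q\in\C^\times$ not be a root of unity, and put
$[z]_q=(q^z-q^{-z})/(q-q^{-1})$. The algebra $U=U_q(\g)$ is generated by
$e_\al$, $f_\al$ and commuting invertible elements $K_\al=q^{h_\al}$,
$\al\in\Pi$, subject to the $q$-Serre relations and
\begin{gather*}
K_\al e_\bt K_\al^{-1}=q^{(\al,\bt)}e_\bt,\qquad
K_\al f_\bt K_\al^{-1}=q^{-(\al,\bt)}f_\bt,\\
[e_\al,f_\bt]=\delta_{\al\bt}\frac{K_\al-K_\al^{-1}}{q^{d_\al}-q^{-d_\al}} .
\end{gather*}
Here $d_\al=2$ for the long simple root of $\spl(N)$ and $d_\al=1$ otherwise.
We abbreviate $e_i=e_{\al_i}$ and $f_i=f_{\al_i}$, and denote by $U_+$ and
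$U_-$ the subalgebras generated by the $e_\al$ and by the $f_\al$. The
comultiplication is
$$
\Delta(e_\al)=e_\al\tp K_\al+1\tp e_\al,\quad
\Delta(f_\al)=f_\al\tp1+K_\al^{-1}\tp f_\al,\quad
\Delta(K_\al)=K_\al\tp K_\al .
$$
Let $\omega$ be the algebra automorphism of $U$ that swaps $e_\al$ with
$f_\al$ and inverts $K_\al$.

Let $\F$ be the field of fractions of $U_q(\h)=\C[K_\al^{\pm1}]$, and let
$\hat U\supset\F$ be the corresponding localization of $U$. An element
$x\in\hat U$ has weight $\mu$ if $K_\al x=x\,q^{(\al,\mu)}K_\al$ for all
$\al\in\Pi$.

For $\al\in\Pi$, let $P(\al)$ be the set of pairs $(l,r)$ with
$\ve_l-\ve_r=\al$. Such pairs are called simple. They satisfy $l<r$, and
every $r>1$ is the second member of some simple pair. The natural
representation is given, in terms of the matrix units $e_{lr}$, by
$$
\pi(e_\al)=\sum_{(l,r)\in P(\al)}e_{lr},\qquad
\pi(f_\al)=\sum_{(l,r)\in P(\al)}e_{rl},\qquad
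\pi(K_\al)=\sum_{i=1}^N q^{(\al,\ve_i)}e_{ii}.
$$
The subalgebra $\g'\subset\g$ corresponds to
$\Pi'=\Pi\setminus\{\al_1\}$. If $\al\in\Pi'$, then $(\al,\ve_1)=0$ and no
pair in $P(\al)$ contains $1$ or $N$.

\section{R-matrix of non-exceptional quantum groups}
The universal R-matrix has the form $\Ru=q^{\tau}\check\Ru$, where
$\tau=\sum_{i=1}^nh_{\ve_i}\tp h_{\ve_i}$ and $\check\Ru$ is a series of weight
zero in $U_+\tp U_-$ with constant term $1\tp1$. It satisfies
$\Ru\Delta(x)=\Delta^{op}(x)\Ru$ for all $x\in U$, see
\cite[Section 8.3]{CP}. Conjugating $\Delta^{op}(x)$ by $q^{-\tau}$, we get
\begin{align}
\check\Ru\,(e_\al\tp K_\al+1\tp e_\al)
 &=(e_\al\tp K_\al^{-1}+1\tp e_\al)\,\check\Ru, \label{int-e}\\
\check\Ru\,(f_\al\tp 1+K_\al^{-1}\tp f_\al)
 &=(f_\al\tp1+K_\al\tp f_\al)\,\check\Ru. \label{int-f}
\end{align}
Define $f_{ij}\in U_-$ and $g_{ji}\in U_+$, for $i<j$, by
$$
\check R=(\pi\tp\id)(\check\Ru)=1\tp1+(q-q^{-1})\sum_{i<j}e_{ij}\tp f_{ij},
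\qquad g_{ji}=\omega(f_{ij}).
$$
The weight of $f_{ij}$ is $\ve_j-\ve_i$, and that of $g_{ji}$ is
$\ve_i-\ve_j$.

The $(i,l)$-entry of (\ref{int-f}) in the representation $\pi$ reads
\begin{equation}\label{recursion}
\sum_{r:\,(l,r)\in P(\al)}\check R_{ir}
=q^{(\al,\ve_i)}f_\al\check R_{il}-q^{-(\al,\ve_l)}\check R_{il}f_\al
+\sum_{s:\,(s,i)\in P(\al)}\check R_{sl},
\end{equation}
where each sum has at most one term. Starting from
$\check R_{i1}=\delta_{i1}$, this expresses $\check R$, column by column,
through $q$-commutators of Chevalley generators. For example,
$f_{12}=f_1$, and $f_{ij}=f_{j-1}f_{i,j-1}-q^{-1}f_{i,j-1}f_{j-1}$ for
$i+1<j\leqslant n$. We need no closed form for the $f_{ij}$, only the
following special case of (\ref{recursion}).

\begin{lemma}\label{row}
For $\al\in\Pi'$ and $l>1$,
\begin{align}
f_\al f_{1l}-q^{-(\al,\ve_l)}f_{1l}f_\al
 &=\sum_{r:\,(l,r)\in P(\al)}f_{1r},\label{ff}\\
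e_\al g_{l1}-q^{-(\al,\ve_l)}g_{l1}e_\al
 &=\sum_{r:\,(l,r)\in P(\al)}g_{r1}.\label{eg}
\end{align}
\end{lemma}
\begin{proof}
Put $i=1$ in (\ref{recursion}) to get (\ref{ff}), and apply $\omega$ to get
(\ref{eg}).
\end{proof}

We regard $\hat U$ as a vector space over $\F$, with \emph{scalars acting by
right multiplication}. Left multiplications are then linear operators. In
particular, $\check R$ is a linear operator on the space $\hat U^N$ of
columns. So are the operators $E_\al^{\pm}$ defined by
\begin{equation}\label{E}
(E^\pm_\al x)_l=e_\al x_l+\sum_{r:\,(l,r)\in P(\al)}K_\al^{\pm1}x_r .
\end{equation}
Write $E_\al=E_\al^+=(\pi\tp\id)\Delta(e_\al)$. Relation (\ref{int-e}) says
that $\check RE_\al=E_\al^-\check R$.

Put
$$
\eta_{ij}=h_{\ve_i-\ve_j}+(\ve_i-\ve_j,\rho)
-\tfrac12(\ve_i-\ve_j,\ve_i-\ve_j).
$$
The constant term is an integer, so $q^{\eta_{ij}}\in U_q(\h)$. Let
$(l,r)\in P(\al)$. Since $(\al,\rho)=\frac12(\al,\al)$, we have
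$\eta_{lt}-\eta_{rt}=h_\al+(\al,\ve_t-\ve_r)$ for every $t$. In other words,
\begin{equation}\label{shift}
K_\al\,y=y\,q^{\eta_{lt}-\eta_{rt}}
\qquad\text{if $y$ has weight $\ve_t-\ve_r$}.
\end{equation}

Fix an index $t$. The scalars $c_m=q^{2\eta_{mt}}\in\F$, $1\leqslant
m\leqslant N$, are pairwise distinct because the $\ve_m$ are. Define
$$
Q=\Theta\check R,\qquad\text{where}\quad(\Theta x)_m=x_mc_m .
$$
Thus $Q$ is an upper triangular matrix of operators, with the scalars $c_m$
on its diagonal. Let $W_t\subset\hat U^N$ be the subspace of columns whose
$m$-th entry has weight $\ve_t-\ve_m$ for every $m$. It is stable under
$\check R$ and $\Theta$.

\begin{propn}\label{commute}
For every $\al\in\Pi$, every $x\in W_t$ and every polynomial $p$ over $\F$,
$$E_\al\,p(Q)\,x=p(Q)\,E_\al x .$$
\end{propn}
\begin{proof}
Let $y\in W_t$ and $(l,r)\in P(\al)$. By (\ref{shift}),
$$
K_\al y_rc_r=y_r\,q^{\eta_{lt}+\eta_{rt}}=K_\al^{-1}y_rc_l .
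$$
By (\ref{E}), this means that $E_\al\Theta y=\Theta E_\al^-y$. Taking
$y=\check Rx$, we get
$$
E_\al Qx=\Theta E_\al^-\check Rx=\Theta\check RE_\al x=QE_\al x .
$$
Since $QW_t\subset W_t$, the same holds for all powers of $Q$.
\end{proof}

Let $X_m\subset\hat U^N$ be the subspace of columns $x$ with $x_k=0$ for all
$k>m$. Then $X_0=0$, $X_N=\hat U^N$, and triangularity gives
\begin{equation}\label{CH}
(Q-c_m)X_m\subset X_{m-1}.
\end{equation}
This is the form in which we use the Cayley--Hamilton identity.

\section{Mickelsson algebras}
Let $\hat J=\sum_{\al\in\Pi'}\hat Ue_\al$. The localized Mickelsson algebra of
the pair $(\g,\g')$ is
$$
\hat Z=\hat Z_q(\g,\g')
=\{x\in\hat U:\ e_\al x\in\hat J\text{ for all }\al\in\Pi'\}/\hat J .
$$
When a simple root $\al$ is fixed, we write $\equiv$ for congruence modulo
$\hat Ue_\al$, entrywise in the case of columns. Since $e_\al\F=\F e_\al$,
the left ideal $\hat Ue_\al$ is an $\F$-subspace. Hence polynomials in $Q$
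respect this congruence.

A route is a strictly increasing sequence of indices. For a route
$(i,\vec m,j)=(i,m_1,\dots,m_s,j)$, put
$f_{(i,\vec m,j)}=f_{im_1}f_{m_1m_2}\cdots f_{m_sj}$. Given scalars $A_m$, put
$A_{\vec m}=A_{m_1}\cdots A_{m_s}$. Sums over $i<\vec m<j$ include the empty
route, for which $f_{(i,\vec m,j)}=f_{ij}$ and $A_{\vec m}=1$.

\subsection{Lowering operators}
The lowering operators of \cite{AM} are
$$
z_{-j+1}=\sum_{1<\vec m<j}f_{(1,\vec m,j)}A^j_{\vec m},\qquad
A^j_m=\frac{q-q^{-1}}{q^{-2\eta_{mj}}-1},\qquad j=2,\dots,N .
$$

\begin{propn}\label{negative}
For all $\al\in\Pi'$ and $j=2,\dots,N$, one has
$e_\al z_{-j+1}\in\hat Ue_\al$.
\end{propn}
\begin{proof}
Take $t=j$, so that $c_j=1$. Let $v_j\in W_j$ be the $j$-th unit column, and
put
$$
L_j=\prod_{m<j}\frac{Q-c_m}{c_j-c_m},\qquad x=L_jv_j .
$$
By (\ref{CH}), the operator $L_j$ kills $X_{j-1}$. For every $\al\in\Pi$,
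formula (\ref{E}) shows that $E_\al v_j$ is congruent to an element of
$X_{j-1}$. So Proposition \ref{commute} gives
\begin{equation}\label{singular}
E_\al x=L_jE_\al v_j\equiv0 .
\end{equation}
If $\al\in\Pi'$, the first entry of $E_\al x$ is $e_\al x_1$. Hence
$e_\al x_1\equiv0$.

It remains to compute $x_1$. By triangularity, $x\in X_j$ and $x_j=1$. By
(\ref{CH}), the operator $(Q-c_j)L_j$ kills $X_j$, so $Qx=x$. Since
$(q-q^{-1})c_m/(1-c_m)=A^j_m$, the $m$-th row of this equation is
$$
x_m=\sum_{m<k\leqslant j}f_{mk}\,x_k\,A^j_m,\qquad m<j .
$$
Iterating it, we obtain $x_1=z_{-j+1}A^j_1$, and $A_1^j$ is a non-zero
scalar.
\end{proof}

\subsection{Raising operators}\label{sec:raising}
Put $\si_k=(-1)^{\mathrm{ht}(\ve_1-\ve_k)}$, where $\mathrm{ht}$ is the sum
of the coefficients in the basis $\Pi$. The raising operators of \cite{AM}
are
$$
z_{i-1}=g_{i1}+\sum_{i<\vec m<k\leqslant N}
f_{(i,\vec m,k)}\,g_{k1}\,\tilde A^i_{\vec m}B^i_k,\qquad i=2,\dots,N,
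$$
where
$$
\tilde A^i_k=\frac{q^{\eta_{k1}-\eta_{i1}}}{[\eta_{i1}-\eta_{k1}]_q},\qquad
B^i_k=\frac{\si_i\si_k}{[\eta_{i1}-\eta_{k1}]_q}.
$$
For $i<N$, let $z^\circ_{i-1}$ be the same sum without the terms with $k=N$,
that is, without the terms containing $z_{N-1}=g_{N1}$.

\begin{propn}\label{positive}
For all $\al\in\Pi'$ and $i=2,\dots,N$, one has
$e_\al z_{i-1}\in\hat Ue_\al$. For $i<N$, the same is true of
$z^\circ_{i-1}$.
\end{propn}
\begin{proof}
Take $t=1$. Define $\psi\in W_1$ by $\psi_1=0$ and
$\psi_k=\si_kg_{k1}q^{\eta_{k1}}$ for $k>1$. If $(l,r)\in P(\al)$, then
(\ref{eg}) and (\ref{shift}) give
$$
e_\al\psi_l\equiv\si_l\,g_{r1}q^{\eta_{l1}}
=-\si_r\,g_{r1}q^{\eta_{l1}}=-K_\al\psi_r .
$$
For all other $l$ we have $e_\al\psi_l\equiv0$, again by (\ref{eg}). Thus
$E_\al\psi\equiv0$. Put
$$
L^i=\prod_{k>i}\frac{Q-c_k}{c_i-c_k},\qquad y=L^i\psi .
$$
By Proposition \ref{commute}, $E_\al y=L^iE_\al\psi\equiv0$. By (\ref{CH}),
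$y\in X_i$, so the $i$-th entry of $E_\al y$ is $e_\al y_i$. Hence
$e_\al y_i\equiv0$.

It remains to compute $y_i$. Let $w=(w_k)$ be the $i$-th row of the operator
matrix $L^i$. By triangularity, $w_i=1$ and $w_k=0$ for $k<i$. By
(\ref{CH}), the image of $L^i(Q-c_i)$ lies in $X_{i-1}$, so $wQ=c_iw$. Since
$(q-q^{-1})c_k/(c_i-c_k)=\tilde A^i_k$, the $k$-th column of this equation is
the operator identity
$$
c_kw_k=\tilde A^i_k\sum_{i\leqslant m<k}c_mw_m\,f_{mk},\qquad k>i,
$$
in which $c_k$, $c_m$ and $\tilde A^i_k$ are scalars. Iterating it and
applying $w$ to $\psi$, we obtain
$$
y_i=\psi_i+\sum_{i<\vec m<k}f_{(i,\vec m,k)}\,\psi_k\,
\tilde A^i_{\vec m}\tilde A^i_k\frac{c_i}{c_k}
=z_{i-1}\,\si_iq^{\eta_{i1}},
$$
because
$\si_kq^{\eta_{k1}}\tilde A^i_k\,c_i/c_k=\si_iq^{\eta_{i1}}B^i_k$. This
proves the first assertion.

No pair in $P(\al)$ contains $N$. Therefore $E_\al\psi\equiv0$ remains true
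when $\psi_N$ is replaced with $0$, and the same argument applies to
$z^\circ_{i-1}$.
\end{proof}

\subsection{Generation of the step algebra}\label{sec:gen}
Let $M=\hat U/\hat J$, and write $\bar x$ for the class of $x\in \hat U$. The
algebra $\hat Z$ is the subspace of $M$ killed by all $e_\al$, $\al\in\Pi'$.
It contains $\F$ and acts on $M$ from the right. Let $U'_-\subset U_-$ be
generated by the $f_\al$ with $\al\in\Pi'$, and let $\n$ be its augmentation
ideal.

We use one standard fact. The Shapovalov determinants of $U_q(\g')$ are
non-zero Laurent polynomials in the $K_\al$, $\al\in\Pi'$ \cite{DCK}.
Consequently, a highest weight $U_q(\g')$-module over an extension field of
$\C$ is simple if the eigenvalues of these $K_\al$ on its highest vector are
algebraically independent over $\C$.

\begin{lemma}\label{direct}
$\hat Z\cap\n\hat Z=0$.
\end{lemma}
\begin{proof}
The space $\hat Z$ is spanned by weight vectors. If $z\in\hat Z$ is non-zero
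of weight $\mu$, then $K_\al$ acts on $z$ by the scalar
$q^{(\al,\mu)}K_\al\in\F$. So $U'_-z\F$ is a simple highest weight module
over $\F$. It follows that $U'_-\hat Z$ is a sum, and hence a direct sum, of
such modules. In each summand the singular vectors form the highest line,
which meets the image of $\n$ trivially.
\end{proof}

\begin{thm}\label{gen}
The algebra $\hat Z$ is generated by $\F$ together with the classes of either
of the following families:
\begin{itemize}
\item[i)] $z_{-1},\dots,z_{-(N-2)}$ and $z_1,\dots,z_{N-1}$;
\item[ii)] $z_{-1},\dots,z_{-(N-2)}$ and $z^\circ_1,\dots,z^\circ_{N-2}$.
\end{itemize}
In particular, it is generated by $\F$ and the $z_{\pm i}$,
$1\leqslant i\leqslant N-1$.
\end{thm}
\begin{proof}
Let $Z'\subset\hat Z$ be the subalgebra generated by $\F$ and the chosen
family, and put $M'=U'_-Z'\subset M$. This is a right $Z'$-submodule
containing $\bar1$. It is stable under left multiplication by $\F$ and by
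$e_\al,f_\al$ with $\al\in\Pi'$. We show that it is also stable under $f_1$
and $e_1$. Then $M=M'=Z'+\n Z'$, and Lemma \ref{direct} gives $\hat Z=Z'$.

First, $\bar z_{-j+1}\neq0$. Indeed, let $x$ be the column from the proof of
Proposition \ref{negative}, and let $I=\sum_{\al\in\Pi}\hat Ue_\al$. By
(\ref{singular}), $x_l\in I$ implies $x_r\in I$ for every simple pair
$(l,r)$. So $x_1\in I$ would force $1=x_j\in I$, contrary to the triangular
decomposition of $\hat U$.

Put $T=\sum_{1<m<N}U'_-f_{1m}$. By (\ref{ff}), $TU'_-\subset T$. We prove by
induction on $j$ that $\bar f_{1j}\in M'$ for $1<j<N$. For $1<m<k<N$, the
weight of $f_{mk}$ does not involve $\al_1$, so $f_{mk}\in U'_-$. Hence
$z_{-j+1}\in T\F$. Comparing weights, we find
$$
z_{-j+1}\in f_{1j}\gamma+\sum_{1<m<j}\n f_{1m}\F
\qquad\text{for some }\gamma\in\F .
$$
By the induction hypothesis,
$\bar z_{-j+1}-\bar f_{1j}\gamma\in\n M'=\n Z'$. Since
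$\bar z_{-j+1}\neq0$, Lemma \ref{direct} shows that $\gamma\neq0$. Thus
$\bar f_{1j}\in M'$, as claimed. As $f_1=f_{12}\in T$, we conclude that
$f_1M'\subset TZ'\subset M'$.

Now $M'$ is stable under $U_-$, and
$z_{i-1}\in g_{i1}+\sum_{k>i}U_-g_{k1}\F$. Descending induction on $i$ gives
$\bar g_{i1}\in M'$ for $2\leqslant i\leqslant N$ in case i). The same
induction with $z^\circ_{i-1}$ gives this for $2\leqslant i\leqslant N-1$ in
case ii). In both cases $\bar e_1=\bar g_{21}\in M'$. Since $e_1$ commutes
with $U'_-$, we get $e_1M'=U'_-\bar e_1Z'\subset M'$.
\end{proof}

\begin{remark}\label{so3}
For orthogonal $\g$, family ii) has exactly one element for each root of $\g$
that is not a root of $\g'$. In \cite{AM} the same range of indices is
stated, without proof, with $z_i$ in place of $z_i^\circ$. Read as a list of
generators of $\hat Z$, that version fails for $\g=\so(3)$.

In this case $\hat Z=\hat U$, and its zero weight part is the polynomial ring
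$\hat U_0=\F[f_1e_1]$. By (\ref{recursion}), $g_{31}=(q-1)e_1^2$. So
$z_{-1}=f_1$ and $z_1=ae_1$, where $a\in\hat U_0$ has degree one. Every word
of weight $\al_1$ in $z_{\pm1}$ has the form $uz_1u'$ with
$u,u'\in\hat U_0$. It therefore lies in $a\hat U_0e_1$, which does not
contain $e_1$. Hence $\F$ and $z_{\pm1}$ generate a proper subalgebra.

For orthogonal $\g$ of higher rank we do not decide whether $z_{N-1}$ can be
dropped without passing to the $z_i^\circ$.
\end{remark}

\end{document}
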